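\documentclass[amsmath,amssymb]{revtex4}
\begin{document}
\title{Generalized uncertainty principle in the metric and in the accreting gas:
a lower accretion rate and a hotter horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized uncertainty principle (GUP) modifies the Schwarzschild metric, and it
also modifies the density of states of the gas that falls into the black hole. We study
spherical accretion of a relativistic ideal gas with both modifications included. For a
fixed ambient density and temperature, we prove that every causal steady flow has a
smaller accretion rate and a higher horizon temperature than the Michel flow. This holds
to all orders in the GUP parameter and at all temperatures. When the energy per particle
is well below the GUP scale, we show that the flow exists and is unique for every black
hole mass down to the extremal one. We then obtain the correction to the integrated flux
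in closed form, with a relative error that is uniform in the temperature. The gas
contribution, which earlier studies omit, dominates the metric contribution whenever a
fluid description applies. For ordinary gas around a solar-mass black hole it is larger
by a factor of order $10^{46}$.
\end{abstract}
\maketitle

\section{Introduction}

Black holes grow, and become visible, by capturing the matter around them. The simplest
model of this process is a steady spherical inflow, solved by Bondi \cite{BONDI} in
Newtonian gravity and by Michel \cite{MICHEL} on the Schwarzschild spacetime. Chaverra and
Sarbach \cite{CS} proved existence and uniqueness of the flow for a class of static
metrics and equations of state, and stiffer polytropes were treated in \cite{CMS}.
Accretion of the relativistic ideal gas of J\"uttner and Synge \cite{SYNGE} was worked out
in \cite{AGUAYO}.

The model has also served as a probe of quantum gravity. Yang \cite{YANG} computed the
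corrections due to a running Newton constant in asymptotically safe gravity. Rahaman
\cite{RAH} did the same for the metric suggested by the generalized uncertainty principle
(GUP), and obtained approximate expressions for the horizon temperature and the integrated
flux of a cold polytrope. That metric has the Hayward form \cite{HAY}. Accretion onto it
and onto related regular black holes was examined in \cite{NEVES}, and more recently in
\cite{GAMB,BARR}. In these studies quantum gravity acts on the geometry alone.

A minimal length, however, changes the number of states available to every particle
\cite{CHANG}, and with it the thermodynamics of a gas. Expansions of the heat capacity at
low and high temperature are known \cite{FITYO,VAKILI}. To our knowledge the consequences
for accretion have not been determined, although the deformation that is invoked for the
metric applies to the gas as well.

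In this article we include both effects. We prove a heat capacity inequality valid for the
deformed gas at every temperature. From it we deduce that the GUP lowers the accretion
rate and raises the horizon temperature, to all orders. The flux correction thus has the
opposite sign to the one reported in \cite{RAH}. We also show that the gas, and not the
metric, supplies the leading correction. The theorems of \cite{CS} do not cover this
problem, since their conditions on the metric fail near extremality and their conditions
on the fluid fail for the deformed gas.

The plan of the article is the following. Sec.~\ref{s2} introduces the metric and the gas,
and Sec.~\ref{s3} compares the deformed gas with the ordinary one. Sec.~\ref{s4} constructs
the transonic flow. Sec.~\ref{s5} treats the temperature and the flux, and Sec.~\ref{s6}
contains a discussion.

\section{Insertion of the minimal length into the metric and the gas}\label{s2}

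We set $G=c=\hbar=k_B=1$. The commutator $[x_i,p_j]=i\delta_{ij}(1+\alpha p^2)$ of
\cite{KMM} leads, by the argument of \cite{XLING,RAH}, to the metric
\begin{equation}\label{metric}
ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad
F=1-\frac{2{\cal M}(r)}{r},\qquad {\cal M}=\frac{Mr^3}{r^3+2\alpha M}.
\end{equation}
There is a horizon for $0\le\alpha\le 16M^2/27$, and the outer one satisfies
$4M/3\le r_H\le 2M$.

The same commutator multiplies the phase space measure by \cite{CHANG}
\begin{equation}\label{weight}
w(p)=(1+\beta p^2)^{-3}.
\end{equation}
Physically $\beta=\alpha$. We keep two letters in order to separate the two effects. The
all-order results below hold for any smooth positive weight whose logarithmic slope
\begin{equation}\label{class}
d(p)=-\frac{d\ln w}{d\ln p}
\end{equation}
is nonnegative, nondecreasing and polynomially bounded. We call such weights admissible.
Examples are (\ref{weight}), the two-parameter weight of \cite{CHANG} with nonnegative
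parameters, and $e^{-3\beta p^2}$.

We take a Boltzmann gas of particles with mass $m>0$ and energy $E=\sqrt{p^2+m^2}$, in
equilibrium in its local rest frame. Up to a constant its partition function per unit
volume is
\begin{equation}
Z(T)=\int_m^\infty w f\,dE,\qquad f=pE\,e^{-E/T}.
\end{equation}
Angle brackets denote averages with the density $wf/Z$, and a subscript $0$ marks
undeformed quantities. The pressure is $nT$, the energy per particle is
$e=\langle E\rangle$, and the enthalpy per particle is $h=e+T$. With $D=T\,d/dT$ we put
\begin{equation}\label{kj}
k=\frac hT=1+D\ln Z,\qquad j=\frac{dh}{dT}=1+(D+D^2)\ln Z,\qquad
C=j-1=\frac{{\rm Var}\,E}{T^2}.
\end{equation}
Along an isentrope $D\ln n=C$ and $D\ln h=j/k$, so the sound speed $V$ is given by
\begin{equation}\label{V}
V^2=\frac{d\ln h}{d\ln n}=\frac{j}{Ck}.
\end{equation}
We always use the isentrope through the ambient state $(n_\infty,T_\infty)$ and write
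\begin{equation}
X=h/h_\infty,\qquad y=\ln X,\qquad \nu(X)=n/n_\infty .
\end{equation}
Thus $d\ln\nu/dy=V^{-2}$, and (\ref{V}) gives
\begin{equation}\label{dV}
\frac{dV^2}{dy}=\frac1C-V^2-\frac{DC}{C^2j}.
\end{equation}

\section{Thermodynamics of the gas endowed with the GUP correction}\label{s3}

\subsection{The undeformed gas}

In this subsection we drop the subscript $0$. With $z=m/T$ one has \cite{SYNGE}
\begin{equation}\label{synge}
k=\frac{zK_3(z)}{K_2(z)}=4+\frac{zK_1(z)}{K_2(z)}>4,\qquad j=z^2+5k-k^2 .
\end{equation}
It is known that $3/2<C<3$ and that $C$ increases with $T$ (Lemma 3 of \cite{GAB}). The
bound $V^2<1/3$ is also known \cite{CALVO}. We need in addition that $V$ increases with $T$.

From (\ref{synge}) we have $Dk=j-k$ and $Dj=3j+5k-2kj$. Hence $DV^{-2}=-\Pi/j^2$, where
\[
\Pi=(2j-5)k^2+(j^2-4j)k-j^2(j-1).
\]
For small $\theta=T/m$, the expansion of the Bessel functions gives
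\begin{equation}\label{cold}
h/m=1+\tfrac52\theta+\tfrac{15}8\theta^2+O(\theta^3),\qquad
V^2=\tfrac53\theta-\tfrac{35}6\theta^2+O(\theta^3).
\end{equation}
These series may be differentiated, so $\Pi>0$ at low temperature. At a zero of $\Pi$ we
have $Dj=j(j-1)(k-j)/k$, and therefore
\[
D\Pi=\frac{j(k-j)}{k}R,\qquad R=(j-1)\left[2k^2+(2j-4)k-3j^2\right]+(j-4)k .
\]
For $5/2<j<4$, the function $R$ increases with $k$ on $k\ge4$, and at $k=4$ it equals
$(4-j)(3j^2+j-8)>0$. So $D\Pi>0$ at any zero, and $\Pi$ can have no first zero. Together
with (\ref{dV}) this gives, at all temperatures,
\begin{equation}\label{V0}
V_0^2<\frac13,\qquad 0<\frac{dV_0^2}{dy}\le\frac23-V_0^2 .
\end{equation}

\subsection{Comparison to all orders}

We use the covariance kernel of Stein \cite{STEIN} for the undeformed distribution,
\[
\sigma(E)=\frac1{f(E)}\int_E^\infty(E'-e_0)f(E')\,dE'>0 .
\]
Put $a=p^2/E$ and $\Sigma=\sigma/a$. In this subsection primes on functions denote $d/dE$.
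The kernel is $O(E-m)$ at $E=m$ and $O(E)$ at infinity. We first show that
\begin{equation}\label{kernel}
\Sigma'\ge0,\qquad \sigma'\ge T .
\end{equation}

Both inequalities follow from one observation. Suppose that $Y$ vanishes at both ends of
$(m,\infty)$ and that $Y'=bG$, where $b>0$ and $G'<0$ wherever $Y<0$. Then $Y\ge0$.
Otherwise $Y$ would have a negative minimum. At that point $G=0$ and $G'<0$, which would
make it a strict local maximum.

The definition of $\sigma$ gives $a\Sigma'=(a/T-3)\Sigma-(E-e_0)$. Differentiating once,
\[
\left(ap^3e^{-E/T}\Sigma'\right)'=\frac{a'p^3e^{-E/T}}{T}\left(\Sigma-\frac T{a'}\right).
\]
Since $1/a'=E^2/(E^2+m^2)$ increases, the observation applies and $\Sigma'\ge0$.

Next let
\[
\ell=(\ln pE)'=\frac1{2(E-m)}+\frac1{2(E+m)}+\frac1E,\qquad \omega=-\frac{\ell}{\ell'} .
\]
Then $\sigma'=(1/T-\ell)\sigma-(E-e_0)$, and differentiation gives
\[
\left[f(\sigma'-T)\right]'=-f\ell'\,(\sigma-T\omega).
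\]
By the Cauchy--Schwarz inequality $\ell\ell''\ge2\ell'^2$, so
$\omega'=\ell\ell''/\ell'^2-1\ge1$. The observation applies again, and (\ref{kernel}) is
proved.

Now take a nonconstant admissible weight. Since $w'/w=-d/a$, integration by parts gives
\[
\langle(E-e_0)\varphi\rangle=\langle\sigma\varphi'\rangle-\langle\Sigma d\,\varphi\rangle
\]
for polynomials $\varphi(E)$. The choice $\varphi=1$ yields
$e_0-e=\langle\Sigma d\rangle>0$. The choice $\varphi=E-e$ yields
\[
T^2C=\langle\sigma\rangle-{\rm Cov}(E,\Sigma d)\le\langle\sigma\rangle ,
\]
because $\Sigma d$ is nondecreasing. For $w=1$ the same identity reads
$T^2C_0=\langle\sigma\rangle_0$. Finally, $\sigma-TE$ is nondecreasing and $w$ is
nonincreasing, so Chebyshev's inequality gives
$\langle\sigma-TE\rangle\le\langle\sigma-TE\rangle_0$. Therefore, at every temperature,
\begin{equation}\label{main}
C_0-C\ \ge\ \frac{e_0-e}{T}\ >\ 0 .
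\end{equation}

Write $\Delta=(e_0-e)/T$. Then $k=k_0-\Delta$ and $j\le j_0-\Delta$. Since $j_0<k_0$, we
get $j/k<j_0/k_0$, and (\ref{V}) gives $V>V_0$ at equal $T$. The first inequality says that
$\ln h$ grows more slowly with $\ln T$ in the deformed gas. Thus the deformed gas reaches a
given $X>1$ at a higher temperature. As $V_0$ increases with $T$, we also have $V>V_0$ at
equal $X$. We have obtained the following.

\medskip\noindent{\bf Result 1.} {\it For every nonconstant admissible weight, inequality
(\ref{main}) holds at all temperatures. For $X>1$ one has $T(X)>T_0(X)$, and
$\nu(X)/\nu_0(X)$ decreases strictly from the value $1$ at $X=1$.}

\subsection{Expansion below the GUP scale}\label{s3c}

Here $w$ is given by (\ref{weight}). From now on the constants in $O(\cdot)$ are absolute,
and $\asymp$ means that a ratio lies between two positive absolute constants. Define
\[
\xi=\beta Th_0(T),\qquad \eta=\beta h_0(T_\infty)^2 .
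\]
Integration by parts gives $\langle p^2\rangle_0=3Th_0$, and we have
$0\le w-1+3\beta p^2\le6\beta^2p^4$. With $x=(E-m)/T$ we also have $p^2\le Th_0\,x(x+2)$.

The undeformed moments of $x$ are bounded by those of the density $x^2e^{-x}/2$, because
$pE/x^2$ decreases. Applying $D$ repeatedly to an undeformed average produces only joint
cumulants with $x$. Hence $D^i\xi=O(\xi)$ and, for small $\xi$,
\[
D^i\ln(Z/Z_0)=-9D^i\xi+O(\xi^2),\qquad i=0,1,2,3.
\]
By (\ref{kj}),
\begin{equation}\label{pert}
k-k_0=-9D\xi+O(\xi^2),\qquad j-j_0=-9(D+D^2)\xi+O(\xi^2),\qquad DC-DC_0=O(\xi).
\end{equation}

Consider temperatures $T\ge T_\infty$ with $h_0(T)\le4h_0(T_\infty)$. On this range
$\xi=\beta h_0^2/k_0\asymp\eta V_0^2$, and for small $\eta$ it covers $1\le X\le3$.
Combining (\ref{dV}), (\ref{V0}) and (\ref{pert}), we find an absolute constant $\eta_0>0$
such that
\begin{equation}\label{gas}
V^2\le0.34,\qquad -1<\frac{dV^2}{dy}\le\frac23-0.9V^2
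\qquad(\eta\le\eta_0,\ 1\le X\le3).
\end{equation}

\section{Formulation of the accretion problem}\label{s4}

We treat the gas as a perfect test fluid with radial inflow speed $u=-u^r>0$. For steady
adiabatic flow the conservation laws give constant entropy per particle and \cite{MICHEL}
\begin{equation}\label{flow}
r^2\nu u=J,\qquad F+u^2=X^{-2}.
\end{equation}
The accretion rate is $\dot M=4\pi mn_\infty J$. By a {\it causal flow} we mean a
continuous solution of (\ref{flow}) on $[r_H,\infty)$ with $X\to1$ at infinity and with
$V<1$ throughout, including at infinity. Along such a flow $\nu/X$ is a strictly increasing
function of $X$. Eliminating $u$,
\begin{equation}\label{Q}
Q(r,X)\equiv\nu(X)^2r^4\left(X^{-2}-F\right)=J^2,\qquad
\frac{\nu(X_H)}{X_H}=\frac J{r_H^2},
\end{equation}
where the second relation is the first one evaluated at the horizon. Since $ru^2\to0$, we
also have $r(1-X^{-2})\to2M$ at infinity.

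The derivatives of $Q$ are
\begin{equation}\label{dQ}
\partial_rQ=4\nu^2r^3\left(X^{-2}-F-\tfrac14rF'\right),\qquad
\partial_yQ=\frac{2\nu^2r^4}{V^2}\left(\frac{1-V^2}{X^2}-F\right).
\end{equation}
The flow is subsonic where $\partial_yQ<0$. As in \cite{CMS} for the Schwarzschild metric,
we study $Q$ along the curve $\partial_rQ=0$.

\subsection{The geometric factor}

Let $s=M/r$ and $\zeta=2\alpha M/r^3$. For $r\ge r_H$, the variable $q=(2\zeta)^{1/3}$
satisfies $q\le4s/3\le1$. Direct calculation gives
\begin{equation}\label{psi}
\psi\equiv1-F-\tfrac14rF'=\frac{3s(1+2\zeta)}{2(1+\zeta)^2},\qquad
\frac{d\ln\psi}{d\ln r}=-\frac{(1-\zeta)(1+4\zeta)}{(1+\zeta)(1+2\zeta)}<0 .
\end{equation}
The curve $\partial_rQ=0$ is $X=\hat X(r)=(1-\psi)^{-1/2}$. The function $\hat X$ decreases
from $\hat X(r_H)\ge2$, which is infinite in the extremal case, to $1$.

For $X>1$ define
\[
{\cal A}(X)^2=\max_{r\ge r_H}r^4\left(X^{-2}-F\right).
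\]
If $X<\hat X(r_H)$, the maximum is attained only where $\hat X(r)=X$. Then
$d\ln{\cal A}/dy=-W^{-2}$, with
\begin{equation}\label{W}
W^2=\frac{rF'}{4F+rF'}=\frac{X^2-1}3\,\frac{1-2\zeta}{1+2\zeta}
=\frac{s(1-2\zeta)}{2(1+\zeta)^2-3s(1+2\zeta)} .
\end{equation}
For larger $X$ we have ${\cal A}=r_H^2/X$, and we set $W=1$.

For the Schwarzschild metric, maximizing over all $r>0$ gives
\begin{equation}\label{A}
A(X)=\frac{3\sqrt3}4\frac{M^2}{(1-X^{-2})^{3/2}},\qquad W_0^2=\frac{X^2-1}3 .
\end{equation}
The maximum lies at $r=3M/[2(1-X^{-2})]$. Note that ${\cal A}\le A$, and that
$A(X)\ge4M^2/X$ with equality only at $X=2$.

We need a lower bound on the growth of $W$. The last form in (\ref{W}) increases with $s$,
and $s\ge3q/4$. Using the identity
\[
2(2+q^3)^2-9q(1+q^3)=(1-q)\left[9-(1-q)^2(1+3q+6q^2+2q^3)\right],
\]
we obtain $W^2\ge q(1+q+q^2)/3$. So $W^2\le0.34$ implies $q\le0.56$ and
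$q^3\le0.503\,W^2$. By the middle form in (\ref{W}) it also implies $X<2$.

Differentiating that form with the help of (\ref{psi}), and using
$1+\zeta\le(1-\zeta)(1+4\zeta)$ for $\zeta\le1/2$, we find
\[
\frac{dW^2}{dy}=\frac23+2W^2-\frac{8\zeta}{3(1+2\zeta)}
-\frac{8\zeta(1+\zeta)}{(1+2\zeta)(1-\zeta)(1+4\zeta)}\ \ge\ \frac23+2W^2-\frac{16}3q^3 .
\]
Consequently
\begin{equation}\label{geo}
\frac{dW^2}{dy}\ge\frac23-0.7W^2\qquad\mbox{whenever } W^2\le0.34 .
\end{equation}

\subsection{Sonic point and the transonic solution}

Assume $\eta\le\eta_0$. We have $d\ln(\nu{\cal A})/dy=V^{-2}-W^{-2}$. The difference
$W^2-V^2$ is negative near $X=1$ and positive on $[2,3]$. By (\ref{gas}) and (\ref{geo}),
its derivative is positive at each of its zeros. Hence $\nu{\cal A}$ has exactly one
critical point $X_c$ in $(1,3]$. It is a nondegenerate minimum, and $X_c<2$. Define
$r_c>r_H$ and $J$ by
\begin{equation}\label{J}
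\hat X(r_c)=X_c,\qquad J=\nu(X_c){\cal A}(X_c)=\min_{1<X\le3}\nu(X){\cal A}(X).
\end{equation}

Let $\tilde X=\min(\hat X,3)$. We claim that
\begin{equation}\label{trap}
Q(r,X_c)<J^2<Q(r,\tilde X(r))\qquad(r\ne r_c).
\end{equation}
The left inequality follows from the definition of ${\cal A}$. Where $\hat X\le3$, the
right one follows from (\ref{J}). Elsewhere $Q(r,3)\ge Q(r_H,3)$ by (\ref{dQ}), and
$V^{-2}>5/2$ gives
\[
\sqrt{Q(r_H,3)}\ge\frac{16}{27}\left(\frac3{\sqrt2}\right)^{5/2}M^2\nu(\sqrt2)
>\frac{3\sqrt6}2M^2\nu(\sqrt2)=\nu(\sqrt2)A(\sqrt2)\ge J .
\]

By (\ref{gas}), $(1-V^2)/X^2$ has a negative derivative on $[1,3]$. So $\partial_yQ$
vanishes at most once for each $r$, and only at a maximum of $Q$. By (\ref{trap}), for
$r\ne r_c$ the equation $Q=J^2$ has exactly one root $X(r)$ between $X_c$ and
$\tilde X(r)$. The root is simple, so it is smooth in $r$, including at $r_H$. It is
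subsonic for $r>r_c$ and supersonic for $r<r_c$. It tends to $1$ at infinity because
$1<X<F^{-1/2}$.

At $(r_c,X_c)$ the Hessian of $Q$ is negative along $X=X_c$ and positive along
$X=\hat X(r)$. By the Morse lemma, the level set there consists of two smooth curves,
exactly one of which passes between these directions. So $X(r)$ is smooth at $r_c$ as well.

To prove uniqueness, take any causal flow, with constant $J'$. If it reaches the value
$X_c$, then $J'\le J$ by the definition of ${\cal A}$. If it does not, then
$J'<r_H^2\nu(X_c)/X_c\le J$ by (\ref{Q}). In either case (\ref{Q}) shows that its horizon
value is at most the one constructed above, and hence is below $\tilde X(r_H)$.

At large $r$ the flow lies above $\tilde X$, since $r(1-X^{-2})\to2M$ while
$r\psi\to3M/2$. It therefore crosses the curve $X=\tilde X(r)$. By (\ref{trap}) this
forces $J'=J$, and the crossing is at $r_c$. By (\ref{trap}) again, the flow meets neither
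$X_c$ nor $\tilde X$ at any other radius. Its values at the horizon and at infinity then
place it between the two curves, so it is the flow constructed above.

\medskip\noindent{\bf Result 2.} {\it For $0\le\alpha\le16M^2/27$ and $\eta\le\eta_0$ there
is exactly one causal flow. It is smooth, it has a single sonic point, and its accretion
rate is given by (\ref{J}).}

\medskip
For $\alpha=\beta=0$ this is the Michel flow of the Synge gas \cite{AGUAYO}. Since
$\nu_0A$ increases for $X^2\ge2$, it satisfies
\begin{equation}\label{J0}
J_0=\min_{X>1}\nu_0A,\qquad X_{c0}^2=1+3V_{0}^2(X_{c0})<2,\qquad
\frac{\nu_0(X_{H0})}{X_{H0}}=\frac{J_0}{4M^2}.
\end{equation}
Also $X_{H0}<2$. Indeed $\nu_0/X^3$ increases, so
$2M^2\nu_0(2)\ge4\sqrt2M^2\nu_0(\sqrt2)>\nu_0(\sqrt2)A(\sqrt2)\ge J_0$.

\section{Computation of the temperature and the integrated flux}\label{s5}

Following \cite{YANG,RAH}, we take the observed flux to be proportional to $\dot M$. Its
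relative correction at fixed $M$, $n_\infty$ and $T_\infty$ is then $\Gamma=J/J_0-1$.

\subsection{Sign of the corrections to all orders}

In this subsection no parameter is small. The weight is any admissible one, and ${\cal M}$
is any continuous nondecreasing function with ${\cal M}(r_H)=r_H/2$ and
${\cal M}(\infty)=M$. This covers (\ref{metric}), and also any running Newton constant that
increases outward. Outside the horizon,
\begin{equation}\label{sand}
1-\frac{2M}r\le F\le1-\frac{r_H}r .
\end{equation}
Consider an arbitrary causal flow.

We begin with the rate. If $X_H\ge X_{c0}$, the flow takes the value $X_{c0}$ at some
radius. There (\ref{Q}), (\ref{sand}) and Result 1 give
\[
J\le\nu(X_{c0})A(X_{c0})\le\nu_0(X_{c0})A(X_{c0})=J_0 .
\]
If $X_H<X_{c0}$, then $\nu(X_H)/X_H<\nu_0(X_{c0})/X_{c0}$. This follows from Result 1 when
$X_H>1$, and from causality when $X_H\le1$. Hence $J<4M^2\nu_0(X_{c0})/X_{c0}\le J_0$.

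For the temperature we first show that $X_H\ge X_{H0}$. This is clear if $X_H\ge2$, so let
$X_H<2$. The function $r(1-X^{-2})-3r_H/4$ is then negative at the horizon and positive at
infinity. It vanishes at some $r_*>r_H$, where the flow has a value $X_*$ with $1<X_*<2$.

The radius $r_*$ maximizes $r^4(X_*^{-2}-1+r_H/r)$, and the maximum is
$(r_H/2M)^4A(X_*)^2$. So (\ref{Q}) and the upper bound in (\ref{sand}) give
\[
\frac{\nu(X_H)}{X_H}=\frac J{r_H^2}\ge\frac{\nu(X_*)A(X_*)}{4M^2}>\frac{\nu(X_*)}{X_*} .
\]
By causality $X_H>X_*$. Since $\nu_0/\nu$ is nondecreasing,
\[
\frac{\nu_0(X_H)}{X_H}\ge\frac{\nu_0(X_*)}{\nu(X_*)}\,\frac{\nu(X_H)}{X_H}
\ge\frac{\nu_0(X_*)A(X_*)}{4M^2}\ge\frac{J_0}{4M^2}.
\]
Comparison with (\ref{J0}) gives $X_H\ge X_{H0}$. Result 1 then gives
$T_H=T(X_H)\ge T_0(X_H)\ge T_{H0}$.

Both conclusions are strict if $w$ is nonconstant, by Result 1. They are also strict if
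${\cal M}$ increases strictly, since (\ref{sand}) is then strict for $r>r_H$.

\medskip\noindent{\bf Result 3.} {\it Let $w$ be admissible and ${\cal M}$ nondecreasing,
with $w$ nonconstant or ${\cal M}$ strictly increasing. At every ambient temperature, every
causal flow satisfies}
\begin{equation}\label{signs}
\dot M<\dot M_0,\qquad T_H>T_{H0},
\end{equation}
{\it where the right-hand sides refer to the Michel flow with the same $M$, $n_\infty$ and
$T_\infty$.}

\subsection{Size of the corrections}

We return to (\ref{metric}) and (\ref{weight}), and let $\eta$ and $\epsilon=\alpha/M^2$ be
small. On $0<y\le\ln2$ define $\delta_1=\ln(\nu/\nu_0)$ and $\delta_2=\ln({\cal A}/A)$.
Primes now denote $d/dy$.

We first treat the gas. Write $[\varphi]=\varphi(T)-\varphi(T_\infty)$. By (\ref{pert}),
the first-order changes at fixed $T$ are
\begin{equation}\label{shifts}
\delta\ln\nu=-9\beta\left[T^2(2k_0+j_0)\right],\qquad
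\delta y=-9\beta\left[T^2(1+j_0/k_0)\right].
\end{equation}
At fixed $y$, the first-order part of $\delta_1$ is therefore $-\beta\Lambda$, where
\begin{equation}\label{Lambda}
\Lambda(T)=9\left[T^2(2k_0+j_0)\right]-\frac9{V_0^2(T)}\left[T^2(1+j_0/k_0)\right]
\end{equation}
is evaluated at $T=T_0(X)$.

To control the remainder, note that $Dy=j/k$ has an expansion with relative first-order
term $O(\xi)$ and relative remainder $O(\xi^2)$. Since $\xi$ increases with $T$, the same
holds for $y(T)$. Moreover $Dy_0\asymp V_0^2$, and $y_0=O(V_0^2)$ because
$h_0(T)-h_0(T_\infty)\le4T$. So at equal $y$ the shift $\ln(T/T_0)$ is $O(\xi)$, with
remainder $O(\xi^2)$ after first order. It follows that
\[
\delta_1'=V^{-2}-V_0^{-2}=-\beta\Lambda'+O(\xi^2/V_0^2)=-\beta\Lambda'+O(\eta^2).
\]

The quantity $\beta\Lambda'$ is a sum of two terms. The change of $V^{-2}$ at fixed $T$
contributes
\[
\frac9{V_0^2}\left(\frac{D\xi}{k_0}+\frac{(D+D^2)\xi}{C_0j_0}\right)\asymp\eta ,
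\]
since $D\xi\ge\xi$ and $D^2\xi\ge0$. The temperature shift contributes an $O(\eta)$ term,
which is nonnegative by Result 1 and (\ref{V0}). Hence
\begin{equation}\label{d1}
\delta_1=-\beta\Lambda\,(1+O(\eta)),\qquad -\delta_1'\asymp\eta,\qquad
\beta\Lambda\asymp\eta y .
\end{equation}

We next treat the metric. We have $0\le r^4(F-1+2M/r)\le4\alpha M^2$, so $\delta_2\to0$ as
$y\to0$. Along the curve $X=\hat X(r)$ we have $\psi=1-X^{-2}$, and (\ref{psi}) gives
$\zeta=\frac{16}{27}\epsilon\psi^3(1+O(\epsilon))$. By (\ref{W}),
\begin{equation}\label{d2}
\delta_2'=-\frac{12\zeta}{(1-2\zeta)(X^2-1)},\qquad
\delta_2=-\frac{32}{27}\,\epsilon\left(1-X^{-2}\right)^3(1+O(\epsilon)).
\end{equation}

It remains to control the displacement of the sonic point. Let $y_c$ and $y_{c0}$ be the
deformed and undeformed minimizers. By (\ref{J}),
\begin{equation}\label{two}
(\delta_1+\delta_2)(y_c)\le\ln(J/J_0)\le(\delta_1+\delta_2)(y_{c0}).
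\end{equation}
At $y_c$ we have $V=W$, so $V_0^{-2}-W_0^{-2}=O(\eta+\epsilon)$ there. As $W_0^2\asymp y$,
this means $W_0^2-V_0^2=O(\eta+\epsilon)\,y_c^2$.

On the other hand, $W_0^2-V_0^2$ vanishes at $y_{c0}$, and by (\ref{V0}) and (\ref{A}) its
derivative is at least $2W_0^2\ge4y/3$. Hence $y_c=y_{c0}(1+O(\eta+\epsilon))$. By
(\ref{d1}) and (\ref{d2}), the two sides of (\ref{two}) agree up to a factor
$1+O(\eta+\epsilon)$. Since $r_{c0}\asymp M/y_{c0}$, we arrive at the following.

\medskip\noindent{\bf Result 4.} {\it If $\eta+\epsilon$ is below an absolute constant,
then, uniformly in $T_\infty/m$,}
\begin{equation}\label{Gamma}
\Gamma=-\left(\Gamma_{\rm gas}+\Gamma_{\rm met}\right)(1+O(\eta+\epsilon)),\qquad
\Gamma_{\rm gas}=\beta\Lambda(T_{c0}),\qquad
\Gamma_{\rm met}=\frac{32\alpha}{27M^2}\left(1-X_{c0}^{-2}\right)^3 ,
\end{equation}
{\it where $T_{c0}$ is the sonic temperature of the Michel flow. The two terms satisfy}
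\begin{equation}\label{ratio}
\frac{\Gamma_{\rm gas}}{\Gamma_{\rm met}}\asymp
\frac\beta\alpha\left(r_{c0}\,h_0(T_\infty)\right)^2 .
\end{equation}

The thermal wavelength at the sonic point is at least of order $1/h_0(T_\infty)$, and a
fluid description requires it to be much smaller than $r_{c0}$. For $\beta=\alpha$, the gas
term therefore dominates whenever the model applies.

The two limits of (\ref{Gamma}) are explicit. Let $\theta=T_\infty/m\to0$. Inserting
(\ref{cold}) in the sonic condition (\ref{J0}) gives $T_{c0}\simeq m\sqrt{2\theta/11}$.
Also $\Lambda\simeq\frac{63}5mT_{c0}$ and $1-X_{c0}^{-2}\simeq5T_{c0}/m$. Thus
\begin{equation}\label{coldG}
\Gamma_{\rm gas}\simeq\frac{63}5\,\beta m^2\left(\frac{2\theta}{11}\right)^{1/2},\qquad
\Gamma_{\rm met}\simeq\frac{4000}{27}\,\frac\alpha{M^2}\left(\frac{2\theta}{11}\right)^{3/2}.
\end{equation}
For $\theta\to\infty$ the adiabatic index is $4/3$. Then $k_0=j_0=4$ and $X_{c0}^2=2$, so
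\begin{equation}\label{hotG}
\Gamma_{\rm gas}\simeq54\,\beta T_\infty^2,\qquad \Gamma_{\rm met}\simeq\frac{4\alpha}{27M^2}.
\end{equation}

The horizon temperature follows by linearizing the second relation in (\ref{Q}), using
$r_H=2M(1-\epsilon/4+O(\epsilon^2))$ and (\ref{shifts}). At fixed $T_\infty$, and to first
order in $\alpha$ and $\beta$,
\begin{equation}\label{TH}
\frac{\delta T_H}{T_{H0}}=\frac{k_0}{j_0}\left\{\frac{V_0^2}{1-V_0^2}
\left(\beta\Lambda-\Gamma_{\rm gas}+\frac\alpha{2M^2}-\Gamma_{\rm met}\right)
+9\beta\left[T^2(1+j_0/k_0)\right]\right\}_{T=T_{H0}} .
\end{equation}
In the hot limit $X_{H0}^2=3\sqrt3/2$, and this becomes
\[
\frac{\delta T_H}{T_{H0}}\simeq\left(\frac{135\sqrt3}2-72\right)\beta T_\infty^2
+\frac{19\alpha}{108M^2}.
\]

\section{Discussion and Conclusion}\label{s6}

We have studied spherical accretion with the GUP acting on both the black hole and the gas.
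The minimal length removes states of high momentum, which lowers the heat capacity and
makes the gas harder to compress. The modified metric attracts the gas more weakly and has
a smaller horizon. Each effect lowers the accretion rate and raises the horizon
temperature, and (\ref{signs}) shows that this remains true when they act together at any
strength.

The factor $\delta_2$ does not involve the equation of state, so it can be compared with
the polytropic calculation of \cite{RAH}. For a cold gas with adiabatic index $4/3$,
Eq.~(\ref{d2}) gives a flux correction $-32\epsilon V_c^6$. The formula of \cite{RAH},
evaluated with the Bondi values $r_c=M/2V_c^2$ and $T_\infty/m=3V_c^2/8$, gives
$+96\epsilon V_c^6$. The positive sign is excluded by ${\cal A}\le A$. The enhancement
found for regular black holes in \cite{BARR} concerns a different comparison, in which the
radius and density of the sonic point are held fixed instead of the ambient state.

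For $\alpha=\beta=\alpha_0/M_{Pl}^2$, Eq.~(\ref{coldG}) gives
$\Gamma_{\rm gas}/\Gamma_{\rm met}\simeq0.47\,(mM/M_{Pl}^2)^2/\theta$. For protons at
$\theta=10^{-9}$, about $10^4$\,K, around a solar-mass black hole, this ratio is about
$2\times10^{46}$. Even so, $\Gamma$ is only about $-10^{-42}\alpha_0$. The effect is
negligible for astrophysical accretion when $\alpha_0\sim1$. By (\ref{hotG}) it becomes
appreciable only as the ambient temperature approaches the GUP scale.

The gas model itself ends near that scale. By (\ref{V}), $V<1$ is equivalent to
$T^3<e\,{\rm Var}\,E$. For the weight (\ref{weight}) we have
${\rm Var}\,E\le\langle p^2\rangle\le3/\beta$, the last value being the limit at infinite
temperature. So there is no causal flow when
$T_\infty^3\ge(3/\beta)\sqrt{m^2+3/\beta}$.

We have proved existence only for $\eta\le\eta_0$, and we have not computed $\eta_0$.
Between that range and the ceiling just given, Result 3 holds for any causal flow that
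exists, but existence remains open. We have also kept the ordinary perfect fluid equations,
letting the GUP enter through the metric and the equation of state, and we have neglected
the back-reaction of the gas on the geometry.

\medskip
{\bf Data Availability Statement:} This work is analytic and uses no data.

\begin{thebibliography}{99}
\bibitem{BONDI} H. Bondi, Mon. Not. R. Astron. Soc. {\bf 112}, 195 (1952).
\bibitem{MICHEL} F. C. Michel, Astrophys. Space Sci. {\bf 15}, 153 (1972).
\bibitem{CS} E. Chaverra and O. Sarbach, arXiv:1501.01641.
\bibitem{CMS} E. Chaverra, P. Mach and O. Sarbach, arXiv:1511.07728.
\bibitem{SYNGE} J. L. Synge, {\it The Relativistic Gas} (North-Holland, Amsterdam, 1957).
\bibitem{AGUAYO} A. Aguayo-Ortiz, E. Tejeda, O. Sarbach and D. L\'opez-C\'amara,
arXiv:2102.12529.
\bibitem{YANG} R. Yang, arXiv:1504.04223.
\bibitem{RAH} A. Rahaman, arXiv:2203.09252.
\bibitem{HAY} S. A. Hayward, Phys. Rev. Lett. {\bf 96}, 031103 (2006).
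\bibitem{NEVES} J. C. S. Neves and A. Saa, arXiv:1906.03718.
\bibitem{GAMB} S. Gambino, arXiv:2605.02425.
\bibitem{BARR} D. Barrero-Gonz\'alez and A. Cruz-Osorio, arXiv:2609.38508.
\bibitem{CHANG} L. N. Chang, D. Minic, N. Okamura and T. Takeuchi, arXiv:hep-th/0201017.
\bibitem{FITYO} T. Fityo, arXiv:0712.0891.
\bibitem{VAKILI} B. Vakili and M. A. Gorji, arXiv:1207.1049.
\bibitem{KMM} A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D {\bf 52}, 1108 (1995).
\bibitem{XLING} L. Xiang, Y. Ling and Y. G. Shen, Int. J. Mod. Phys. D {\bf 22}, 1342016
(2013).
\bibitem{GAB} C. Gabarrete, A. L. Garc\'ia-Perciante and O. Sarbach, arXiv:2508.14251.
\bibitem{CALVO} J. Calvo, arXiv:1205.6942.
\bibitem{STEIN} C. Stein, {\it Approximate Computation of Expectations}
(Institute of Mathematical Statistics, Hayward, 1986).
\end{thebibliography}
\end{document}
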